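\documentclass[12pt]{article}
\usepackage[a4paper,textwidth=450pt,textheight=675pt]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\git}{/\!\!/}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}

\begin{document}
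\title{Fixed Point Loci of Moduli Spaces of Pure Sheaves on Arbitrary Projective Toric Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kool decomposed the torus fixed point scheme of a moduli space of Gieseker stable torsion free sheaves on a nonsingular projective toric variety into combinatorial GIT quotients. For sheaves of lower dimension, his result assumes the existence of a linearisation reproducing Gieseker stability. We prove this assumption, and we obtain the decomposition for every Hilbert polynomial, on every projective toric variety, in every characteristic. The pieces are King moduli spaces of representations of explicit finite posets. In characteristic zero the result extends to toric Deligne--Mumford stacks. We then include strictly semistable sheaves and determine the fixed point locus of the whole projective moduli space, up to a universal homeomorphism, by an explicit gluing. Two examples show that this homeomorphism need not be an isomorphism, even after nilpotents are discarded.
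\end{abstract}

\section{Introduction}

Torus localisation is one of the few general methods for computing invariants of moduli spaces of sheaves, and it requires a usable model of the fixed point locus. Let $X$ be a projective toric variety with torus $T$ and ample line bundle $\OO_X(1)$. Let $\M_P^s\subset\M_P^{ss}$ be the moduli spaces of Gieseker stable and semistable sheaves on $X$ with Hilbert polynomial $P\neq0$. This paper describes their fixed point loci in terms of the fan of $X$.

The translation of equivariant sheaves into linear algebra is due to Klyachko \cite{Kly} and Perling \cite{Per1}, and moduli of equivariant bundles were studied by Knutson and Sharpe \cite{KS} and Payne \cite{Pay}. The closest earlier result is the main theorem of Kool \cite[Thm.~1.1]{Koo1}. For $X$ nonsingular, in characteristic $0$ and for $\deg P=\dim X$, it writes $(\M_P^s)^T$ as a disjoint union of explicit GIT quotients. These are indexed by characteristic functions, which record the dimensions of weight spaces. The theorem underlies computations on surfaces and threefolds \cite{Koo2}, \cite{GKY}. It has been extended to weighted projective planes \cite{GJK}, to Hirzebruch orbifolds \cite{Wan} and recently, by Kundu, to smooth projective toric Deligne--Mumford stacks \cite{Kun}, in each case for torsion free sheaves. For $\deg P<\dim X$, Kool's statement \cite[Thm.~4.9]{Koo1} is conditional on \cite[Assumption~3.10]{Koo1}, which asks for a linearisation whose GIT stability is Gieseker stability. Individual cases of lower dimension have been computed, for instance by Choi and Maican \cite{CM}.

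Our first result removes the hypotheses on the degree, the singularities and the characteristic. Let $\X_P^{fr}$ be a set of representatives, modulo twisting by characters of $T$, of the characteristic functions with Hilbert polynomial $P$.

\begin{theorem}[Theorems \ref{moduli} and \ref{stable}]\label{A}
Let $X$ be any projective toric variety over an algebraically closed field, let $\OO_X(1)$ be ample and let $P$ be a Hilbert polynomial of any degree. Forgetting the equivariant structure gives an isomorphism of schemes
\[
\coprod_{\chi\in\X_P^{fr}}\M_\chi^s\ \cong\ (\M_P^s)^T,
\]
with finitely many nonempty terms. Here $\M_\chi^s$ is King's moduli space of $\theta$-stable representations, with dimension vector $\chi$, of a finite poset read off from the fan. The weight $\theta$ is given explicitly in terms of lattice point counts.
\end{theorem}

\noindent The same weight gives an ample linearisation on Kool's own parameter schemes and proves his assumption for all supports (Theorem \ref{assumption}). The argument also removes the restriction on $P$ from the results on stacks (Theorem \ref{stacks}).

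In general $\M_P^s$ is not proper, so one would like the same statement for $\M_P^{ss}$. Each $\M_\chi^s$ is open in a projective King moduli space $\M_\chi^{ss}$, whose points are direct sums of stable equivariant sheaves. The summands can be twisted independently without changing the underlying sheaf, so these spaces have to be glued.

\begin{theorem}[Theorem \ref{semistable}]\label{B}
In the situation of Theorem \ref{A}, there is a finite disjoint union $Y$ of spaces $\M_\chi^{ss}$ with the following property. Let $R$ be the relation on $Y$ of twisting the stable summands by characters. Then $Y/R$ is a projective scheme, and $Y/R\to(\M_P^{ss})^T$ is a finite universal homeomorphism which is an isomorphism over $(\M_P^s)^T$. In characteristic $0$ it induces an isomorphism of seminormalisations.
\end{theorem}

\noindent One cannot replace ``seminormalisations'' by ``schemes'', or even by ``reduced schemes''.

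\begin{theorem}[Theorem \ref{sharp}]\label{C}
In characteristic $0$, there are Hilbert polynomials $P$ for which all the $\M_\chi^{ss}$ are normal and
\begin{enumerate}
\item[$\mathrm{(i)}$] on $\PP^1\times\PP^1$, in rank $2$, the scheme $(\M_P^{ss})^T$ has a point with completed local ring $k[[u,v]]/(u^2v,uv^2)$;
\item[$\mathrm{(ii)}$] on $\PP^2$, in rank $8$, the reduction of $(\M_P^{ss})^T$ is not seminormal.
\end{enumerate}
\end{theorem}

\noindent We therefore do not claim a global combinatorial model for the scheme structure at strictly semistable points. A local model at unobstructed points is given in Proposition \ref{local}.

The use of finite posets to encode multigraded modules goes back to Miller \cite{Mil} and, on toric varieties, to Perling \cite{Per2}. \'Alvarez-C\'onsul and King \cite{AK} compared Gieseker stability with stability of quiver representations by way of global sections. What drives our proof is Proposition \ref{key}: one finite poset, depending only on $\chi$, encodes all pure equivariant sheaves with characteristic function $\chi$ together with all their saturated equivariant subsheaves. For quiver moduli, fixed loci in the stable locus were described by Reineke \cite{Rei} and Weist \cite{Wei}. Nonreduced fixed point schemes of singular quotients are familiar from the work of Hikita \cite{Hik}.

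Throughout, $k$ is an algebraically closed field and toric varieties are normal, with notation as in \cite{Ful}. Base schemes $S$ are of finite type over $k$ and carry the trivial torus action. Conditions on the fibres of a family are imposed at closed points.

\section{Pure Equivariant Sheaves and Finite Posets}

In this section $X$ is any toric variety, not necessarily complete, with fan $\Delta$ in a lattice $N$ of rank $r$ and character lattice $M$. We first arrange the weight spaces of an equivariant sheaf along an infinite poset. We then truncate this poset, and show that for pure sheaves the truncation can be chosen from the characteristic function alone.

\subsection{Weight Spaces}

For $\sigma\in\Delta$ put $M_\sigma=M/(\sigma^\perp\cap M)$, and let $\Lambda=\coprod_{\sigma\in\Delta}M_\sigma$. For $\lambda\in M_\sigma$ we write $\sigma(\lambda)=\sigma$, and $\lambda|_\tau$ denotes its image in $M_\tau$ for a face $\tau\prec\sigma$. Let $n(\rho)$ be the primitive generator of a ray $\rho$. Put $\lambda_\rho=\langle\lambda,n(\rho)\rangle$ for $\rho\in\sigma(1)$, and $\lambda_\rho=\infty$ for the other rays of $\Delta$. This embeds $\Lambda$ in $(\ZZ\cup\{\infty\})^{\Delta(1)}$, and we give it the componentwise order. In particular $\lambda\le\lambda|_\tau$.

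Let $\E$ be an equivariant quasi-coherent sheaf on $X\times S$. The direct image on $S$ of $\E|_{U_\sigma\times S}$ is $M$-graded. The units $x^u$, $u\in\sigma^\perp\cap M$, identify its pieces in all degrees lifting a given $\lambda\in M_\sigma$, and we denote this piece by $\E_\lambda$. Restriction and multiplication by monomials give maps $\E_\lambda\to\E_\mu$ for $\lambda\le\mu$. The following is Perling's description by $\Delta$-families \cite{Per1}, in the relative form used in \cite[Sect.~3.2]{Koo1}.

\begin{proposition}\label{perling}
This construction is an exact equivalence, compatible with base change, from equivariant quasi-coherent sheaves on $X\times S$ to those functors $\Lambda\to\mathrm{Qco}(S)$ for which
\begin{equation}\label{cont}
\varinjlim_j\E_{\lambda+ju}\longrightarrow\E_{\lambda|_\tau}
\end{equation}
is an isomorphism whenever $\lambda\in M_\sigma$, $u\in\sigma^\vee\cap M$ and $\tau=\sigma\cap u^\perp$. The sheaf $\E$ is $S$-flat if and only if all $\E_\lambda$ are flat. If $\E$ is coherent, so are all $\E_\lambda$.
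\end{proposition}
\begin{proof}
A functor on $M_\sigma$ is the same as a graded $\OO_S[\sigma^\vee\cap M]$-module, that is, an equivariant sheaf on $U_\sigma\times S$. Condition \eqref{cont} says that the module for $\tau$ is obtained from the one for $\sigma$ by inverting $x^u$, which is the gluing condition. The remaining assertions are immediate for graded modules.
\end{proof}

The \emph{characteristic function} of an equivariant coherent sheaf $\E$ on $X$ is $\chi_\E(\lambda)=\dim\E_\lambda$. By \eqref{cont} it is determined by its values on maximal cones, so it carries the same information as \cite[Def.~3.1]{Koo1}. In a flat coherent family all $\E_\lambda$ are locally free, so $\chi_\E$ is constant over a connected base.

Every nonempty closed invariant subset of $U_\sigma$ contains the closed orbit of $U_\sigma$. Hence $V(\sigma)\subset\mathrm{Supp}(\E)$ if and only if $\chi_\E$ is nonzero on $M_\sigma$. We write $\E_{<d}$ for the maximal subsheaf of dimension $<d$. A subsheaf preserved by $T(k)$ is graded on each $U_\sigma$, so $\E_{<d}$ is an equivariant subsheaf.

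\begin{proposition}\label{pure}
Let $\E$ be a pure equivariant sheaf of dimension $d$ on $X$, and put $s=r-d$. For every $\lambda\in\Lambda$, the following map is injective:
\[
\E_\lambda\longrightarrow\bigoplus_{\tau\prec\sigma(\lambda),\ \dim\tau=s}\E_{\lambda|_\tau}.
\]
\end{proposition}
\begin{proof}
The sheaf vanishes on $U_\tau$ if $\dim\tau<s$. So an element of the kernel is a section over $U_{\sigma(\lambda)}$ which vanishes on $U_\tau$ for all faces $\tau$ of dimension $\le s$. Its support has dimension $<d$, so it is zero.
\end{proof}

\subsection{Truncation}

\begin{definition}
Fix an integer $c\ge1$. For $\lambda\in\Lambda$, let $\tau$ be the smallest face of $\sigma(\lambda)$ containing all rays $\rho$ with $\lambda_\rho<c$, and put $\ol\lambda=\lambda|_\tau$. Write $\lambda\ge-c$ if $\lambda_\rho\ge-c$ for all $\rho$, and define
\[
\Pi_c=\{p\in\Lambda\mid \ol p=p,\ p\ge-c\}.
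\]
An equivariant sheaf $\E$ on $X\times S$ is \emph{$c$-determined} if $\E_\lambda=0$ unless $\lambda\ge-c$, and $\E_\lambda\to\E_{\ol\lambda}$ is an isomorphism for all $\lambda$. \hfill$\oslash$
\end{definition}

\noindent If $\Delta$ is simplicial, $\ol\lambda$ is obtained by replacing every coordinate $\ge c$ by $\infty$. In general only some of these coordinates are replaced.

\begin{proposition}\label{closure}
The map $\lambda\mapsto\ol\lambda$ is idempotent and order preserving, and $\lambda\le\ol\lambda$. We have $\ol\lambda\in\Pi_c$ if and only if $\lambda\ge-c$. The poset $\Pi_c$ is finite.
\end{proposition}
\begin{proof}
Let $I(\lambda)=\{\rho\mid\lambda_\rho<c\}$. Passing to $\ol\lambda$ changes neither $I(\lambda)$ nor the coordinates indexed by it. If $\lambda\le\mu$, then $I(\mu)\subset I(\lambda)$, so $\sigma(\ol\mu)\prec\sigma(\ol\lambda)$ and $\ol\lambda\le\ol\mu$. This proves everything except finiteness.

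The elements $p\in\Pi_c$ with given $\tau=\sigma(p)$ and $I=I(p)$ are lattice points of the polyhedron in $M_\tau\otimes\mathbb R$ defined by $p_\rho\ge-c$ for $\rho\in\tau(1)$ and $p_\rho\le c$ for $\rho\in I$. An element $u$ of its recession cone is nonnegative on $\tau$ and zero on $I$. The face $\tau\cap u^\perp$ contains $I$, so it equals $\tau$ and $u=0$. Thus the polyhedron is bounded.
\end{proof}

A \emph{representation} of $\Pi_c$ over $S$ is a functor $V:\Pi_c\to\mathrm{Coh}(S)$, that is, a commutative diagram of shape $\Pi_c$. Put $\wt V_\lambda=V_{\ol\lambda}$ if $\lambda\ge-c$, and $\wt V_\lambda=0$ otherwise. By Proposition \ref{closure} this is a functor on $\Lambda$. For $S=\mathrm{Spec}(k)$, let $\mathcal S_p$ be the functor obtained in this way from the one-dimensional representation concentrated at $p$.

\begin{proposition}\label{equiv}
\begin{enumerate}
\item[$\mathrm{(i)}$] The functor $V\mapsto\wt V$ is an exact equivalence from representations of $\Pi_c$ over $S$ to $c$-determined equivariant coherent sheaves on $X\times S$. Its inverse is restriction to $\Pi_c$.
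\item[$\mathrm{(ii)}$] The sheaf $\mathcal S_p$ is torsion free of rank one on $V(\sigma(p))$.
\item[$\mathrm{(iii)}$] Every equivariant coherent sheaf on $X$ is $c$-determined for all large $c$.
\end{enumerate}
\end{proposition}
\begin{proof}
In the notation of \eqref{cont}, we have $\ol{\lambda+ju}=\ol{\lambda|_\tau}$ for $j\gg0$. So $\wt V$ is an equivariant quasi-coherent sheaf.

Let $\tau=\sigma(p)$. The module $\Gamma(U_\sigma,\mathcal S_p)$ is zero unless $\tau\prec\sigma$. In that case it has a basis consisting of the monomials $x^m$ with
\begin{equation}\label{simple}
\langle m,n(\rho)\rangle=p_\rho\quad(\rho\in\tau(1)),\qquad
\langle m,n(\rho)\rangle\ge c\quad(\rho\in\sigma(1)\setminus\tau(1)).
\end{equation}
It is a quotient of the module obtained by replacing $=$ by $\ge$. The latter is the module of sections of a Weil divisor, so it is finitely generated, and (ii) follows. Any $V$ has a finite filtration whose factors are concentrated at single elements. Hence $\wt V$ is an iterated extension of the sheaves $\mathcal S_p\boxtimes V_p$, so it is coherent. The rest of (i) follows from Proposition \ref{perling}.

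Being $c$-determined can be checked on each $U_\sigma$, and it passes to cokernels. A free graded module generated in degree $m$ is $c$-determined once $c\ge|\langle m,n(\rho)\rangle|$ for all $\rho\in\sigma(1)$. Finite graded presentations now give (iii).
\end{proof}

\subsection{Pure Sheaves and Families}

Let $\chi$ be the characteristic function of an equivariant coherent sheaf of dimension $d$. We call $c$ \emph{adapted} to $\chi$ if $\chi(\lambda)=\chi(\ol\lambda)$ for all $\lambda$, and $\chi(\lambda)=0$ unless $\lambda\ge-c$. All large $c$ are adapted, by Proposition \ref{equiv}(iii). For adapted $c$ we also regard $\chi$ as a dimension vector on $\Pi_c$. If $V$ has this dimension vector, then $\wt V$ has characteristic function $\chi$.

\begin{proposition}\label{key}
Let $c$ be adapted to $\chi$.
\begin{enumerate}
\item[$\mathrm{(i)}$] Every flat family of pure equivariant sheaves with characteristic function $\chi$ is $c$-determined.
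\item[$\mathrm{(ii)}$] Let $\E$ be a $c$-determined coherent sheaf on $X$ with $\chi_\E\le\chi$. If $\F\subset\E$ is an equivariant subsheaf and $\E/\F$ is zero or pure of dimension $d$, then $\F$ is $c$-determined.
\end{enumerate}
\end{proposition}
\begin{proof}
Put $s=r-d$. The function $\chi$ vanishes on cones of dimension $<s$, and $\chi(\mu)=\chi(\ol\mu)$. Therefore
\begin{equation}\label{generic}
\chi(\mu)\ne0\ \text{ and }\ \dim\sigma(\mu)=s\quad\Longrightarrow\quad\mu\in\Pi_c.
\end{equation}
Let $\G$ be pure equivariant of dimension $d$ with $\chi_\G\le\chi$, and consider the injection of Proposition \ref{pure} for $\G_\lambda$. Each nonzero summand $\G_\mu$ of its target satisfies $\ol\lambda\le\ol\mu=\mu$ by \eqref{generic}. So the injection factors through $\G_{\ol\lambda}$, and $\G_\lambda\to\G_{\ol\lambda}$ is injective.

In (i), $\E_\lambda\to\E_{\ol\lambda}$ is thus a fibrewise injective map of locally free sheaves of equal rank, hence an isomorphism. In (ii), take $\G=\E/\F$. The map $\G_\lambda\to\G_{\ol\lambda}$ is also surjective, because $\E$ is $c$-determined. Hence $\F_\lambda\to\F_{\ol\lambda}$ is an isomorphism. In both cases the vanishing condition follows from the one for $\chi$.
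\end{proof}

\section{Moduli Spaces of Pure Equivariant Sheaves}

From now on $X$ is projective and $\OO_X(1)=\OO_X(\sum_\rho a_\rho V(\rho))$ is ample. Let $P$ have degree $d$, and let $\X_P$ be the set of characteristic functions of equivariant coherent sheaves with Hilbert polynomial $P$. Fix $\chi\in\X_P$ and an adapted $c$. We compute Hilbert polynomials from dimension vectors, deduce that Gieseker stability is a stability condition in the sense of King, and form the quotients.

\subsection{Hilbert Polynomials}

Let $\Xi_p$ be the Hilbert polynomial of $\mathcal S_p$. It has degree $r-\dim\tau$, where $\tau=\sigma(p)$. By \eqref{simple}, for $t\gg0$ the value $\Xi_p(t)$ is the number of $m\in M$ satisfying
\[
\langle m,n(\rho)\rangle+ta_\rho=p_\rho\quad(\rho\in\tau(1)),\qquad
\langle m,n(\rho)\rangle+ta_\rho\ge c\quad\Big(\rho\in\bigcup_{\sigma\succ\tau}\sigma(1)\setminus\tau(1)\Big).
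\]
By exactness, $\wt V$ has Hilbert polynomial $\sum_p\dim(V_p)\,\Xi_p$. In particular, the characteristic function of a sheaf determines its Hilbert polynomial.

Write $\alpha(Q)$ for $d!$ times the coefficient of $t^d$ in a polynomial $Q$. For a sheaf $\F$ of dimension $\le d$, put
\[
\Theta(\F)=\alpha(P_\F)\,P-\alpha(P)\,P_\F .
\]
This polynomial is integer-valued and additive in $\F$. We order polynomials by their values at $t\gg0$. Suppose $P_\E$ is a positive multiple of $P$. Then $\E$ is Gieseker semistable if and only if $\Theta(\F)\ge0$ for all subsheaves $\F$. It is stable if and only if the inequality is strict for $0\ne\F\subsetneq\E$. These conditions include purity, since $\Theta(\F)<0$ for $\F\neq0$ of dimension $<d$.

For $p\in\Pi_c$ with $\chi(p)\ne0$, let $\Theta_p=\Theta(\mathcal S_p)$, and put $\Theta_p=0$ otherwise. Let $\|\cdot\|$ be the sum of the absolute values of the coefficients. Choose an integer $\ell>d!\sum_p\chi(p)\|\Theta_p\|$ and define
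\begin{equation}\label{theta}
\theta_p=\Theta_p(\ell)\in\ZZ,\qquad\theta(V)=\sum_p\theta_p\dim V_p .
\end{equation}
If $V$ has dimension vector $\le\chi$, then $d!\,\Theta(\wt V)$ has integer coefficients and norm $<\ell$. Unless it is zero, its leading term therefore dominates at $t=\ell$. Hence
\begin{equation}\label{sign}
\theta(V)\ \text{and}\ \Theta(\wt V)\ \text{have the same sign, and vanish together.}
\end{equation}

\subsection{Comparing Gieseker and King Stability}

Following \cite{Kin}, a representation $V$ over $k$ is \emph{$\theta$-semistable} if $\theta(V)=0$ and $\theta(V')\ge0$ for all subrepresentations $V'$. It is \emph{$\theta$-stable} if moreover $V\neq0$ and $\theta(V')>0$ for $0\ne V'\subsetneq V$.

\begin{proposition}\label{borel}
Let $V$ have dimension vector $\le\chi$, and let $\F\subset\wt V$ be any coherent subsheaf. There is a subrepresentation $V'\subset V$ such that $\wt V/\wt{V'}$ is zero or pure of dimension $d$, and $\Theta(\wt{V'})\le\Theta(\F)$, with equality only if $\wt{V'}$ and $\F$ have the same Hilbert polynomial.
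\end{proposition}
\begin{proof}
The torus acts on the projective Quot scheme of subsheaves of $\wt V$ with Hilbert polynomial $P_\F$. By Borel's Fixed Point Theorem, we may assume that $\F$ is equivariant. Define $\F'\supset\F$ by $\F'/\F=(\wt V/\F)_{<d}$. By Proposition \ref{key}(ii), $\F'=\wt{V'}$ for a subrepresentation $V'$. Finally, $\Theta(\F')=\Theta(\F)-\alpha(P)P_{\F'/\F}$.
\end{proof}

\begin{theorem}\label{match}
Let $V\ne0$ have dimension vector $\le\chi$. Then $V$ is $\theta$-semistable, respectively $\theta$-stable, if and only if $\wt V$ is Gieseker semistable, respectively stable, with Hilbert polynomial proportional to $P$.
\end{theorem}
\begin{proof}
By \eqref{sign}, $\theta(V)=0$ means that the Hilbert polynomial of $\wt V$ is proportional to $P$. Subrepresentations give subsheaves, so \eqref{sign} also proves the ``if'' part.

Conversely, let $V$ be $\theta$-semistable, let $\F\subset\wt V$, and take $V'$ as in Proposition \ref{borel}. Then $\Theta(\F)\ge\Theta(\wt{V'})\ge0$. Suppose that $V$ is $\theta$-stable and $\Theta(\F)=0$. Then $V'$ is $0$ or $V$, and $\F$ has the Hilbert polynomial of $\wt{V'}$. So $\F$ is $0$ or $\wt V$.
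\end{proof}

\subsection{GIT Quotients}

Let $\Rep_\chi$ be the affine scheme of matrices $\phi_{qp}:k^{\chi(p)}\to k^{\chi(q)}$, for $p<q$ in $\Pi_c$, subject to $\phi_{q'q}\phi_{qp}=\phi_{q'p}$. The group $G_\chi=\prod_p\GL(\chi(p))$ acts on it. A function $f$ is a \emph{semi-invariant of weight $n\theta$} if $f(gV)=\prod_p\det(g_p)^{n\theta_p}f(V)$. Let $\M_\chi^{ss}$ be the Proj of the ring of semi-invariants, graded by $n\ge0$.

We use the following results of King \cite{Kin}. A representation is $\theta$-semistable if and only if some semi-invariant with $n>0$ does not vanish on it. The scheme $\M_\chi^{ss}$ is a good quotient of the semistable locus $\Rep_\chi^{ss}$, and it is projective because $\Pi_c$ has no oriented cycles. The closed orbits in $\Rep_\chi^{ss}$ are those of direct sums of $\theta$-stable representations. The $\theta$-stable locus is the properly stable locus for $G_\chi/\mathbb G_m$, and its geometric quotient is an open subscheme $\M_\chi^s\subset\M_\chi^{ss}$.

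\begin{theorem}\label{moduli}
The scheme $\M_\chi^{ss}$ corepresents the functor of isomorphism classes of flat families of semistable equivariant sheaves with characteristic function $\chi$. Its closed points are the equivariant isomorphism classes of such sheaves which are direct sums of stable equivariant sheaves. The scheme $\M_\chi^s$ represents the \'etale sheafification of the subfunctor of stable families. In particular, neither scheme depends on $c$ or $\ell$.
\end{theorem}
\begin{proof}
By Propositions \ref{equiv} and \ref{key}(i) and Theorem \ref{match}, a (semi)stable family over $S$ is the same as a representation of $\Pi_c$ in locally free sheaves of ranks $\chi(p)$ with $\theta$-(semi)stable fibres. Choosing bases locally shows that the first functor has the same Zariski sheafification as $\Hom(-,\Rep^{ss}_\chi)/\Hom(-,G_\chi)$. So the good quotient corepresents it. Theorem \ref{match}, applied to direct summands, describes the closed points.

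On the stable locus, $G_\chi/\mathbb G_m$ acts properly \cite[Cor.~2.5]{MFK}. Its stabiliser schemes are trivial, since stable representations have only scalar endomorphisms. Hence the action is free and the quotient map is a principal bundle \cite[Prop.~0.9]{MFK}. This gives the assertion on $\M_\chi^s$.
\end{proof}

We now return to the GIT problem of \cite[Sect.~3.3]{Koo1}, where $X$ is nonsingular and $\mathrm{char}(k)=0$. We use the following features of it, for irreducible and reducible supports alike. The parameter scheme $\N_\chi$ represents flat families $\E$ of pure equivariant sheaves with characteristic function $\chi$, together with bases of the so-called limiting weight spaces. For large $c$, these are the $\E_p$ with $p$ in a subset $B\subset\Pi_c$. This subset contains every $p$ with $\chi(p)\ne0$ and $\dim\sigma(p)=r-d$. The other $\E_p$, $p\in\Pi_c$, are subspaces of limiting spaces. Together with the matrices between limiting spaces, they embed $\N_\chi$ in a product of Grassmannians and an affine space. The group acting is the subgroup $G$ of elements of total determinant $1$ in $H=\prod_{p\in B}\GL(\chi(p))$.

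\begin{theorem}\label{assumption}
Let $\E$ be the universal family on $\N_\chi$. The equivariant line bundle
\[
\mathcal L=\bigotimes_{p\in\Pi_c}(\det\E_p)^{\otimes\theta_p}
\]
is ample. A point of $\N_\chi$ is GIT semistable, respectively properly GIT stable, for $\mathcal L$ if and only if its sheaf is Gieseker semistable, respectively stable. Thus \cite[Assumption~3.10]{Koo1} holds for all supports, with GIT stability understood as in \cite[Thm.~3.21]{Koo1}.
\end{theorem}
\begin{proof}
For $p\in B$ the bundle $\E_p$ is trivial. If $p\notin B$ and $\chi(p)\ne0$, then $\dim\mathcal S_p<d$, so $\theta_p<0$ by \eqref{sign}. For such $p$, the bundle $\E_p$ is the tautological subbundle of a Grassmannian factor. Hence $\mathcal L$ is ample.

Let $U\subset\Rep_\chi$ be the open subscheme on which $\wt V$ is pure. It contains $\Rep_\chi^{ss}$. By Proposition \ref{key}(i), $U\to\N_\chi$ is a principal bundle for $K=\prod_{p\notin B}\GL(\chi(p))$. The scalars of $H$ act trivially on $\mathcal L$, because $\sum_p\theta_p\chi(p)=0$. So the $G$-invariant sections of $\mathcal L^{\otimes n}$ are the semi-invariants of weight $n\theta$ on $U$.

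If $V$ is $\theta$-semistable, choose a semi-invariant $f$ on $\Rep_\chi$ with $n>0$ and $f(V)\ne0$. The locus $f\ne0$ is affine and lies in $U$. Its image in $\N_\chi$ is its quotient by the reductive group $K$, hence is affine. So $V$ is GIT semistable.

Suppose $V\in U$ is not $\theta$-semistable. Proposition \ref{borel} gives $V'$ with $\theta(V')<0$ and $V'\oplus V/V'\in U$. Let $g(z)$ act by $z$ on each $V'_p$ and trivially on a complement. Then $g(z)V\to V'\oplus V/V'$ as $z\to0$. For a semi-invariant $f$ on $U$ with $n>0$, the function $f(g(z)V)=z^{n\theta(V')}f(V)$ is therefore regular at $0$. So $f(V)=0$, and $V$ is not GIT semistable.

Finally, a GIT semistable point is properly stable when its orbit is closed in the semistable locus and its stabiliser in $G$ is finite. This says that $V$ is a sum of $\theta$-stable representations with $\dim\Aut(V)=1$, that is, $V$ is $\theta$-stable. Theorem \ref{match} completes the proof.
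\end{proof}

\section{Fixed Point Loci}

In this section we compare the spaces of Theorem \ref{moduli} with the fixed point loci, first for stable and then for semistable sheaves. We then examine the scheme structure at strictly semistable points, and finish with toric stacks.

The projective scheme $\M_P^{ss}$ is a good quotient of an open subscheme of a Quot scheme \cite[Ch.~4]{HL}, in any characteristic \cite{Lan}. As in the proof of Theorem \ref{moduli}, the quotient map is a principal bundle over $\M_P^s$. So $\M_P^s$ represents the \'etale sheafification of the functor of isomorphism classes of stable families, and the automorphisms of a stable family over $S$ are the units on $S$. Pulling back families along the action on $X$ defines an action of $T$ on $\M_P^{ss}$, as in \cite[Prop.~4.1]{Koo1}. A morphism $S\to\M_P^{ss}$ factors through the fixed point scheme if and only if the two resulting morphisms $T\times S\to\M_P^{ss}$ agree \cite{Fog}.

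\subsection{Stable Sheaves}

For $m\in M$, let $\E[m]$ be the sheaf $\E$ with its equivariant structure twisted so that $\E[m]_{\lambda+m}=\E_\lambda$. The induced action of $M$ on $\X_P$ is free. Indeed, $\chi$ is nonzero on $M_\sigma$ for some cone $\sigma$ of dimension $r$, and the coordinates of its support are bounded below. If $m$ fixes $\chi$, then so does $-m$, so $m\in\sigma^\perp=0$.

Choose a set $\X_P^{fr}$ of representatives of the orbits, and call its elements \emph{framed}. For nonsingular $X$ one may take the set used in \cite[Sect.~4.3]{Koo1}. The next result is a version for families of \cite[Prop.~4.4, 4.5]{Koo1}.

\begin{proposition}\label{lift}
Let $\E$ be a flat family of stable sheaves over $S$ whose classifying morphism factors through $(\M_P^s)^T$. Then $\E$ has a unique equivariant structure for which all fibres have framed characteristic function. If $S$ is connected, all equivariant structures on $\E$ are twists of this one.
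\end{proposition}
\begin{proof}
For an $S$-scheme $S'$, let $\widehat T(S')$ be the set of pairs $(t,\phi)$, where $t\in T(S')$ and $\phi:t^*\E_{S'}\to\E_{S'}$ is an isomorphism. It is a group under $(t,\phi)(t',\phi')=(tt',\phi'\circ t'^*\phi)$.

The pull-backs of $\E$ to $T\times X\times S$ by the action and by the projection have the same classifying morphism. So they are isomorphic \'etale locally on $T\times S$, and $\widehat T$ is a $\mathbb G_m$-torsor over $T\times S$. We obtain an exact sequence of smooth affine $S$-group schemes
\[
1\longrightarrow\mathbb G_{m,S}\longrightarrow\widehat T\longrightarrow T_S\longrightarrow1 .
\]
Its homomorphic sections are exactly the equivariant structures on $\E$.

An extension of tori over $S$ is a torus \cite[Exp.~XVII, Prop.~7.1.1]{SGA}. \'Etale locally, the sequence is therefore dual to an extension of $\ZZ$ by the lattice $M$. So sections exist \'etale locally, and they form a torsor under the constant sheaf $M$, acting by twists. Characteristic functions are locally constant and $M$ acts freely on them. Hence locally exactly one section has framed characteristic function. By uniqueness, these local sections descend to $S$.
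\end{proof}

\begin{theorem}\label{stable}
The forgetful morphism $\coprod_{\chi\in\X_P^{fr}}\M_\chi^s\to\M_P^s$ is an isomorphism onto $(\M_P^s)^T$. Only finitely many terms are nonempty.
\end{theorem}
\begin{proof}
The classifying morphism of an equivariant family factors through $(\M_P^s)^T$. By Theorem \ref{moduli} we get a morphism $\coprod\M_\chi^s\to(\M_P^s)^T$, which we view as a map of \'etale sheaves. Every $S$-point of the target comes locally from a family, so the existence part of Proposition \ref{lift} gives surjectivity. By the uniqueness part, every isomorphism between the sheaves underlying two framed equivariant families is equivariant. This gives injectivity. Finiteness follows because the target is of finite type.
\end{proof}

\subsection{Semistable Sheaves}

Consider the decompositions $P=\sum_iP_i$ into nonzero Hilbert polynomials proportional to $P$. There are finitely many, since the $\alpha(P_i)$ are positive integers. For each of them, form all sums $\sum_i\chi_i$ with $\chi_i\in\X_{P_i}^{fr}$ and $\M_{\chi_i}^s\ne\varnothing$. Let $\mathcal Y_P\subset\X_P^{fr}$ be the set of framed representatives of these sums. It is finite by Theorem \ref{stable}. Put
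\[
Y=\coprod_{\chi\in\mathcal Y_P}\M_\chi^{ss}.
\]
Call two closed points of $Y$ \emph{twist equivalent} if they have the form $\bigoplus_i\E_i$ and $\bigoplus_i\E_i[m_i]$, with $\E_i$ stable and $m_i\in M$.

\begin{theorem}\label{semistable}
The twist equivalent pairs are the closed points of a reduced closed subscheme $R\subset Y\times Y$. Let $Y/R$ be the quotient topological space, with the sheaf of those functions on $Y$ whose two pull-backs to $R$ agree. Then $Y/R$ is a projective scheme, and the forgetful morphism induces a finite universal homeomorphism
\[
Y/R\longrightarrow(\M_P^{ss})^T .
\]
It is an isomorphism over $(\M_P^s)^T$. In characteristic $0$ it induces an isomorphism of seminormalisations.
\end{theorem}
\begin{proof}
Write $F=(\M_P^{ss})^T$. Equivariant families define morphisms to $F$, so Theorem \ref{moduli} gives a proper morphism $\Phi:Y\to F$.

Let $\bigoplus_i\E_i$ be a polystable sheaf representing a closed point of $F$. The group $T(k)$ permutes the isomorphism classes of the $\E_i$. Being divisible, it fixes each of them. By Proposition \ref{lift}, each $\E_i$ has a framed equivariant structure. So $\Phi$ is surjective. The same proposition shows that its fibres on closed points are the twist equivalence classes. Thus $R=(Y\times_FY)_{\mathrm{red}}$.

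Next we show that the fibres are finite. Fix $\chi\in\mathcal Y_P$, an adapted $c$ and an equivariant sheaf $\E$ of dimension $d$. It suffices to show that $\chi_{\E[m]}\le\chi$ for only finitely many $m$. Choose $\mu$ with $\E_\mu\ne0$ and with $\tau=\sigma(\mu)$ of dimension $r-d$. By \eqref{generic} we have $\mu+m\in\Pi_c$, so $m|_\tau$ is bounded. For each $\sigma\succ\tau$ there is a $\lambda\in M_\sigma$ with $\E_\lambda\ne0$. The condition $\lambda+m\ge-c$ bounds $m$ from below on the rays of $\sigma$. Since $\Delta$ is complete, the cones $\sigma-\tau$ cover $N\otimes\mathbb R$. So $\langle m,v\rangle$ is bounded below for each $v\in N$, and $m$ lies in a finite set. Hence $\Phi$ is finite.

The rest is a standard construction; compare \cite{Kol}. Let $\mathcal A\subset\Phi_*\OO_Y$ be the equaliser of the two pull-backs to $R$. It is a coherent $\OO_F$-algebra, so $F'=\mathrm{Spec}_F(\mathcal A)$ is finite over $F$, and projective. The morphism $Y\to F'$ is finite and dominant, hence surjective. Two geometric points of $Y$ with the same image in $F$ define a point of $R$, so they have the same image in $F'$. Therefore $F'\to F$ is bijective on geometric points, and so it is a universal homeomorphism. Since $\Phi$ is closed and surjective, $F'=Y/R$ as ringed spaces.

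Over $(\M_P^s)^T$ the morphism $\Phi$ is an isomorphism by Theorem \ref{stable}, so $\mathcal A=\OO_F$ there. In characteristic $0$ the residue field extensions of $F'\to F$ are trivial, which gives the last assertion.
\end{proof}

\begin{example}
Let $X=\PP^2$ and $P=3t$, and let $\chi$ be the characteristic function of the structure sheaf of the coordinate triangle. The integer $c=1$ is adapted. On $\Pi_1$, the function $\chi$ equals $1$ at the zero elements of $M_\sigma$ for the six nonzero cones $\sigma$, and it vanishes elsewhere. These elements form a hexagon, with arrows from the two-dimensional cones to their rays. We have $\Xi_p=1$ and $\theta_p=-3$ at the sources, and $\Xi_p=t-1$ and $\theta_p=3$ at the sinks. The semi-invariants are generated by the two products of three disjoint arrows. So $\M_\chi^{ss}=\PP^1$ and $\M_\chi^s=\mathbb G_m$. The points $0$ and $\infty$ are two equivariant structures on $\bigoplus_\rho\OO_{V(\rho)}(-1)$, and $R$ identifies them. \hfill$\oslash$
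\end{example}

\subsection{The Scheme Structure at Strictly Semistable Points}

In this subsection $\mathrm{char}(k)=0$. A reduced scheme is then seminormal if and only if every finite universal homeomorphism onto it from a reduced scheme is an isomorphism. Seminormality is an open condition and is local in the \'etale topology \cite{GT}.

\begin{proposition}\label{local}
Let $\E=\bigoplus_i\E_i^{\oplus n_i}$ be polystable with Hilbert polynomial $P$, where the $\E_i$ are stable, equivariant and pairwise non-isomorphic as sheaves. Assume $\Ext^2(\E,\E)=0$. Put $A=\prod_i\GL(n_i)$ and $W=\Ext^1(\E,\E)$. Then $[\E]\in(\M_P^{ss})^T$ and $0\in(W\git A)^T$ have a common \'etale neighbourhood.
\end{proposition}
\begin{proof}
Write $\M_P^{ss}=Q\git\GL(L)$, where $L=H^0(\E\otimes\OO_X(j))$ for $j\gg0$ and $Q$ is open in the Quot scheme of $L\otimes\OO_X(-j)$. Using the natural action of $T$ on $L$, the group $\GL(L)\rtimes T$ acts on $Q$. The point $q$ given by the evaluation map has stabiliser $A\times T$. The scheme $Q$ is smooth at $q$, and the $\GL(L)$-orbit of $q$ is closed with normal space $W$ \cite[Ch.~4]{HL}.

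Choose an invariant section which is a $T$-eigenvector and is nonzero at $q$, and let $Q_0$ be its affine nonvanishing locus. As $A\times T$ is reductive, there is an equivariant morphism $\phi:Q_0\to T_qQ$ with $\phi(q)=0$ and $d\phi_q=\mathrm{id}$. Likewise, $W$ lifts to an invariant complement of the tangent space to the orbit. Put $\Sigma=\phi^{-1}(W)$. This is the slice of Luna's \'Etale Slice Theorem \cite{Lun}, according to which both morphisms
\[
\M_P^{ss}\longleftarrow\Sigma\git A\longrightarrow W\git A
\]
are \'etale at the image of $q$. They are $T$-equivariant by construction. An equivariant \'etale morphism induces an \'etale morphism of fixed point schemes.
\end{proof}

For the second example we need a theorem of Bre\v sar, Procesi and \v Spenko \cite{BPS}, in the form stated in \cite{Pro2}. Let $A_n=(\bigwedge\End(k^n)^*\otimes\End(k^n))^{\GL(n)}$ be the algebra of alternating multilinear equivariant maps from matrices to matrices. Let $Z\in A_n$ be the identity map, which has degree $1$, and put $t_i=\tr(Z^i)$ for $i\geq1$. The $t_i$ with $i$ even vanish. The theorem says that $A_n$ is free with basis $1,Z,\dots,Z^{2n-1}$ over the exterior algebra on $t_1,t_3,\dots,t_{2n-3}$, and that
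\begin{equation}\label{bps}
Z^{2n}=0,\qquad t_{2n-1}=nZ^{2n-1}-\sum_{i=1}^{n-1}t_{2n-1-2i}Z^{2i}.
\end{equation}

\begin{proposition}\label{matrices}
Let $W$ be the space of tuples of $4\times4$ matrices of some fixed length, and let $T$ scale each matrix by a character. Suppose the tuple includes matrices $x,y$ of weights $a,-a$ with $a\ne0$, and matrices $z_1,\dots,z_5$ of weight $0$. Then $F_0=((W\git\GL(4))^T)_{\mathrm{red}}$ is not seminormal at the origin.
\end{proposition}
\begin{proof}
The non-seminormal locus is closed and invariant under dilation. So it is enough to derive a contradiction from the assumption that $F_0$ is seminormal.

\emph{Step 1: a finite cover.} For an $M$-grading $\gamma$ of $k^4$, let $W_\gamma\subset W$ consist of the tuples in which each matrix is homogeneous of degree equal to its weight. Let $G_\gamma$ be the group of graded automorphisms. Write $\gamma_{ij}$ for the grading with dimension $i$ in degree $0$ and dimension $j=4-i$ in degree $a$.

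The closed points of $W\git\GL(4)$ are the semisimple tuples. By the arguments of Proposition \ref{lift} and Theorem \ref{semistable}, each simple summand of a fixed point has a grading, unique up to shift. Its degrees are connected by the weights of the matrices, so there are finitely many possibilities up to shift. Choose a finite set $\Gamma$ of gradings, distinct up to conjugation and shift and containing $\gamma_{31},\gamma_{22},\gamma_{13}$, such that
\[
Y_0=\coprod_{\gamma\in\Gamma}W_\gamma\git G_\gamma\longrightarrow F_0
\]
is surjective. By Borel's theorem on Grassmannians, a tuple which is simple as a graded tuple is simple. Hence on each term only the origin maps to the origin. The morphism commutes with dilation, so it is finite. Moreover, a simple point of $Y_0$ is alone in its fibre. The equaliser construction of Theorem \ref{semistable} and seminormality show that any function on $Y_0$ which is constant on fibres descends to $F_0$.

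\emph{Step 2: a function constant on fibres.} Put $Z=\sum_i\epsilon_iz_i$, with anticommuting variables $\epsilon_1,\dots,\epsilon_5$, and let
\[
t_i=\tr(Z^i),\qquad w_{ij}=\tr(Z^iyZ^jx).
\]
We identify an expression of degree $5$ in $Z$ with its coefficient of $\epsilon_1\cdots\epsilon_5$. Let $f$ be the function on $Y_0$ which equals $t_3w_{20}$ on the term $\gamma_{31}$ and is zero on all other terms.

Consider a semisimple but not simple graded tuple of type $\gamma_{31}$. Its simple summand containing the line of degree $a$ has a degree $0$ part of dimension $e\le2$, and $yx$ is zero on the other summands. If $e\le1$, then $Z^2=0$ on that part, so $w_{20}=0$. If $e=2$, then $Z$ has blocks of sizes $2,1,1$, and only the first contributes to $t_3$ or $w_{20}$. By \eqref{bps}, $t_3Z^2=2Z^5-t_1Z^4=0$ in $A_2$, so again $f=0$.

Thus $f$ vanishes at all non-simple points, so it is constant on fibres. By Step 1 it is the restriction of an invariant polynomial $g$ on $W$.

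\emph{Step 3: the contradiction.} By taking a multihomogeneous part and antisymmetrising, we may assume that $g$ involves only $x,y,z_1,\dots,z_5$, is multilinear, and alternates in the $z_i$. Matrix invariants are generated by traces of words \cite{Pro1}. Products in which $x$ and $y$ occur in different traces vanish on every $W_\gamma$, and we discard them. So $g$ is a linear combination of expressions $t_{i_1}\cdots t_{i_l}w_{ij}$ of degree $5$ in $Z$, with $l\ge0$ and $i_1<\dots<i_l$ odd. Let $b_1,b_2,b_3,b_4$ be the coefficients of
\[
t_5w_{00},\qquad t_3w_{20},\qquad t_3w_{02},\qquad t_1w_{22}.
\]

For the grading $\gamma_{nn'}$, the pairing $C\otimes C'\mapsto\tr(CyC'x)$ identifies $\End(k^n)\otimes\End(k^{n'})$ with the bilinear forms in $x,y$. So the restriction of $g$ is an element of degree $5$ in the graded tensor product $A_n\otimes A_{n'}$. Here $w_{ij}$ becomes $Z^i\otimes Z^j$, and $t_i$ becomes $t_i\otimes1+1\otimes t_i$.

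In degree $5$, the algebra $A_3$ has basis $Z^5,t_1Z^4,t_3Z^2,t_1t_3Z$, and $t_5=3Z^5-t_3Z^2-t_1Z^4$. Compare the coefficients in $g$ and $f$ of $t_3Z^2\otimes1$ for $\gamma_{31}$, and of $1\otimes t_3Z^2$ for $\gamma_{13}$. This gives
\[
b_2-b_1=1,\qquad b_3-b_1=0 .
\]
The algebra $A_2$ has bases $Z^2,t_1Z$ in degree $2$ and $Z^3,t_1Z^2$ in degree $3$, and $t_3=2Z^3-t_1Z^2$. For $\gamma_{22}$, the coefficients of $t_1Z^2\otimes Z^2$ and $Z^2\otimes t_1Z^2$ give
\[
b_4-b_3=0,\qquad b_4-b_2=0 .
\]
These four equations are inconsistent.
\end{proof}

\begin{theorem}\label{sharp}
Let $X$ be $\PP^1\times\PP^1$ or $\PP^2$, with any ample line bundle. For $\deg P=2$, all $\M_\chi^{ss}$ are normal and $Y/R$ is seminormal. However:
\begin{enumerate}
\item[$\mathrm{(i)}$] On $\PP^1\times\PP^1$, let $\mathcal I$ be the ideal sheaf of $\{(0,0),(\infty,\infty)\}$ and let $P=2P_{\mathcal I}$. The completed local ring of $(\M_P^{ss})^T$ at $[\mathcal I^{\oplus2}]$ is $k[[u,v]]/(u^2v,uv^2)$.
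\item[$\mathrm{(ii)}$] On $\PP^2$, there is a stable equivariant sheaf $\E$ of rank $2$ such that, for $P=4P_\E$, the reduction of $(\M_P^{ss})^T$ is not seminormal at $[\E^{\oplus4}]$.
\end{enumerate}
\end{theorem}
\begin{proof}
For a semistable torsion free sheaf $\F$ we have $\Ext^2(\F,\F)=\Hom(\F,\F\otimes K_X)^*=0$, because $K_X$ has negative degree. Obstructions to equivariant deformations lie in the invariant part of this space. So $\Rep_\chi^{ss}$ is smooth and $\M_\chi^{ss}$ is normal. A function on $Y$ is constant on twist equivalence classes as soon as its square and cube are. Hence $Y/R$ is seminormal.

(i) The space $\Ext^1(\mathcal I,\mathcal I)$ is the sum of the tangent spaces of $X$ at the two points. Its weights are $a,-a,b,-b$ for a basis $a,b$ of $M$. By Proposition \ref{local}, we must compute the fixed point scheme of $\End(k^2)^{\oplus4}\git\GL(2)$ for these weights. Its ideal is generated by the homogeneous algebra generators of nonzero weight. These include the four traces, so we are left with four vectors $v_1,\dots,v_4\in\mathfrak{sl}_2\cong k^3$ under $\mathrm{SO}(3)$.

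By the fundamental theorems for $\mathrm{SO}(3)$ \cite[Ch.~II]{Wey}, the invariants are generated by the inner products $(v_i,v_j)$ and the determinants $[v_iv_jv_l]$. The relations are of three kinds. The Gram determinant vanishes, a product of two determinants equals the corresponding $3\times3$ Gram minor, and certain linear combinations of the determinants, with inner products as coefficients, vanish. The only generators of weight $0$ are $u=(v_1,v_2)$ and $v=(v_3,v_4)$. After setting the others to zero, the relations generate the ideal of $3\times3$ minors of
\[
\begin{pmatrix}0&u\\u&0\end{pmatrix}\oplus\begin{pmatrix}0&v\\v&0\end{pmatrix},
\]
which is $(u^2v,uv^2)$.

(ii) Let $\mathcal T$ be the tangent bundle of $\PP^2$. At each of the three fixed points, take toric coordinates $\xi,\eta$ and choose two lines $l,l'$ in the span of $\xi\partial_\xi$ and $\eta\partial_\eta$. Let $\E\subset\mathcal T$ be generated near that point by $(\xi,\eta)^3\mathcal T$, $\xi l$ and $\eta l'$, and let $\E=\mathcal T$ away from the fixed points. This gives a flat family of equivariant sheaves over $(\PP^1)^6$. They are $\mu$-stable because $\mathcal T$ is. They are pairwise non-isomorphic, because an isomorphism extends to the double dual $\mathcal T$, where it is a scalar. So $\dim\Ext^1(\E,\E)^T\ge6$.

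The stabiliser of $[\E]$ in $\mathrm{PGL}(3)$ permutes the three points where $\E$ is not locally free, so its identity component is $T$. The tangent space to the orbit therefore contributes all roots of $\mathrm{PGL}(3)$ to the weights of $\Ext^1(\E,\E)$. Now apply Propositions \ref{local} and \ref{matrices} with $W=\Ext^1(\E,\E)\otimes\End(k^4)$.
\end{proof}

\noindent In case (i), every equivariant semistable family with Hilbert polynomial $P$ maps to the reduction of the fixed point scheme, since it factors through the spaces $\M_\chi^{ss}$. So no such family detects the nilpotent element $uv$.

\subsection{Stable Sheaves on Toric Stacks}

Let $\mathrm{char}(k)=0$. Let $X'$ be a toric variety with torus $T'$, and let $D\to T'$ be a homomorphism from a diagonalisable group, with finite kernel and with cokernel $T$. Assume that $\mathfrak X=[X'/D]$ is a separated Deligne--Mumford stack with projective coarse moduli space. The smooth projective toric stacks of \cite{BCS} and \cite{Kun} have this form.

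Fix an ample line bundle on the coarse space and a generating sheaf $\mathcal V$, that is, a vector bundle whose fibres contain all irreducible representations of the stabilisers. The modified Hilbert polynomial of $\E$ is the Hilbert polynomial of the direct image of $\E\otimes\mathcal V^\vee$ on the coarse space. Nironi \cite{Nir} constructs the corresponding moduli space $\M_P^s$ as a GIT quotient of an open subscheme of a Quot scheme.

\begin{theorem}\label{stacks}
For a modified Hilbert polynomial $P$ of any degree, $(\M_P^s)^T$ is a finite disjoint union of moduli spaces of $\theta$-stable representations of the posets $\Pi_c$ of $X'$. If $D\subset T'$, it is $\coprod_\chi\M_\chi^s$, where $\chi$ runs over the characteristic functions with modified Hilbert polynomial $P$, modulo characters of $T$.
\end{theorem}
\begin{proof}
First let $D\subset T'$. Sheaves on $\mathfrak X$ are $D$-equivariant sheaves on $X'$, and $T$-equivariant sheaves on $\mathfrak X$ are $T'$-equivariant sheaves on $X'$. Section 2 applies to $X'$, with dimensions of supports shifted by $\dim D$. Let $\Xi_p$ be the modified Hilbert polynomial of $\mathcal S_p$, and define $\theta$ by \eqref{theta}. The proofs of Theorems \ref{match} and \ref{moduli} use only two further facts. The first is that Hilbert polynomials are additive and integer-valued, with positive leading coefficient and degree equal to the dimension. The second is that Quot schemes are projective. Both hold here \cite{Nir}, \cite{OS}.

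The character lattice $M$ of $T$ acts freely on nonzero characteristic functions. Indeed, the support of a sheaf contains a closed $T'$-orbit $O(\sigma)$, and an element $m\in M$ fixing $\chi$ lies in $\sigma^\perp$ as before. Then $x^m$ is a function on the proper stack $[O(\sigma)/D]$, so it is constant and $m=0$.

In Proposition \ref{lift}, form the extension $\widehat T$ of $T'_S$ using $D$-equivariant isomorphisms. The $D$-equivariant structure is a section over $D_S$, and we need the sections over $T'_S$ which extend it. Every character of $D$ extends to $T'$, so such sections exist locally, and they form a torsor under $M$. The proofs of Proposition \ref{lift} and Theorem \ref{stable} now apply unchanged.

In general, the kernel $K$ of $D\to T'$ acts on a stable sheaf by a single character $\psi$, which is locally constant in families. Extend $\psi$ to $D$, and let $L_\psi$ be the associated line bundle. Tensoring with $L_\psi^{-1}$ identifies the stable sheaves of weight $\psi$ with the stable sheaves on $[X'/(D/K)]$, where the generating sheaf is the $K$-invariant part of $\mathcal V\otimes L_\psi^{-1}$. This identification commutes with the torus action, so the first case applies to each of the finitely many $\psi$.
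\end{proof}

\end{document}
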